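\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{-0.01mm}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\B}{{\bf B}}
\newcommand{\Bs}{{\bf B}^*}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\slchap}{\widehat{\mathfrak{sl}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Imaginary vectors of $U_q(\n)$ from one scalar product}
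\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\g$ be a simple complex Lie algebra, not of type $A_n\ (n\le 4)$ or
$B_2$. Leclerc found by computer that the dual canonical basis attached to
$\g$ contains a vector $b$ whose square is not in the basis, even up to a
power of $q$. We give a short proof, the same for all types, which rests on
the almost orthonormality of canonical bases and on an identity in the
three-dimensional representation of $U_q(\mathfrak{sl}_2)$. We also prove by
hand his formula $b^2=q^{-d}(b^{[2]}+z)$, and deduce its consequence for
tensor squares of representations of quantum affine algebras.
\end{abstract}

\section{Introduction}\label{S1}

Let $U=U_q(\n)$ be the positive part of the quantized enveloping algebra
$U_q(\g)$ of a simple complex Lie algebra. It has a canonical basis $\B$
\cite{L1,K1} and a scalar product, hence a dual canonical basis
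$\Bs\subset U$. The notation $x\cong y$ stands for $x\in q^{\Z}y$. If
$b\in\Bs$ has label ${\bf m}$ with respect to a PBW basis, then $b^{[2]}$ is
the vector of $\Bs$ with label $2{\bf m}$.

\begin{definition}[\cite{Le}]
A vector $b\in\Bs$ is {\em real} when $b^2\cong c$ for some $c\in\Bs$, and
{\em imaginary} when there is no such $c$.
\end{definition}

According to a conjecture of Berenstein and Zelevinsky \cite{BZ1}, the product
of two $q$-commuting vectors of $\Bs$ should lie in $q^\Z\Bs$. Every vector
commutes with itself, so the following result of Leclerc \cite{Le} refutes
the conjecture.

\begin{theorem}\label{MAIN}
Let $\g$ be of type $A_n\ (n\ge5)$, $B_n\ (n\ge3)$, $C_n\ (n\ge3)$,
$D_n\ (n\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$.
\begin{itemize}
\item[\rm(i)] The basis $\Bs$ contains an imaginary vector $b$.
\item[\rm(ii)] One can choose $b$ so that $b^2=q^{-d}(b^{[2]}+z)$, with
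$z\in\Bs$ and $z\ne b^{[2]}$. For the types $G_2,B_3,C_3,D_4,A_5$ this holds
with $d=1,2,1,1,2$ respectively.
\end{itemize}
\end{theorem}

The purpose of this note is to give a simple proof. In Section~\ref{S2} we
prove (i). The vectors $b$ and $z$ correspond to a vector of weight zero and
to the lowest weight vector of one irreducible $U_q(\g)$-module. The scalar
product $(z,q^db^2)$ can be read off in that module, and it equals $1$ at
$q=0$. As $\Bs$ is orthonormal at $q=0$, a real $b$ would satisfy $q^db^2=z$,
and this is ruled out by parity. In Section~\ref{S3} we prove (ii), and in
Section~\ref{S4} we pass to affine Hecke algebras and quantum affine algebras.

In \cite{Le} the theorem comes from computing $b$, $b^2$ and $b^{[2]}$ in the
quantum shuffle algebra, and only the case of $G_2$ is small enough to be
printed. Later approaches to type $A$ use representations of $p$-adic groups
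\cite{LM} or $q$-characters of snake modules \cite{BC}. The examples of type
$A_5$ and $D_4$ also arise when $\Bs$ is compared with other bases
\cite{GLS,Ba,BKK}.

The closest work is that of Lee and Park \cite{LP}, which covers all types.
They show that a non-frozen vector is imaginary if it is fixed, up to frozen
factors, by the twist automorphism of Kimura and Oya \cite{KO}. They construct
infinite families of such vectors, containing Leclerc's. Their construction
goes through localized categories of modules over quiver Hecke algebras,
$R$-matrix invariants, folding of crystals and computations in SageMath, with a
supplementary argument for non-symmetric types. The self-duality that we exploit
is an instance of theirs (see Remark~\ref{R1}), and we claim no novelty for
that principle. Our point is that Theorem~\ref{MAIN} needs none of these tools.
We quote only general properties of canonical bases, valid also in the types
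where all vectors are real; for (i) they can be found in Lusztig's book
\cite{L1}.

We specify the vectors $b$ by means of certain monomials $\theta$. These were
studied by Baumann \cite{Ba} in types $A_5$, $D_4$ and by R\"ohrich \cite{Ro}
in all five types. The test by which we recognize them as canonical basis
vectors is Lusztig's \cite{L2}.

\section{Construction of imaginary vectors}\label{S2}

\subsection{}\label{SS21}
Let $\al_i$, $h_i$, $\varpi_i$ $(i\in I)$ be the simple roots, simple coroots
and fundamental weights, and let $W$ be the Weyl group. We put
$d_i=(\al_i,\al_i)/2$, with $d_i=1$ for short roots. The $\Q(q)$-algebra $U$
has generators $e_i$ of degree $|e_i|=\al_i$, with divided powers $e_i^{(k)}$,
and it has no zero divisors. Its scalar product is the nondegenerate symmetric
form such that $(1,1)=1$ and $(e_ix,y)=(x,\de_iy)$, where $\de_ie_j$ is $1$ for
$j=i$ and $0$ otherwise, and
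\[
\de_i(xy)=\de_i(x)\,y+q^{-(\al_i,|x|)}\,x\,\de_i(y).
\]
The anti-automorphism $\tau$ of $U$ given by $\tau(e_i)=e_i$ is an isometry.
Let $\de_i^{(k)}$ be the divided powers of $\de_i$, and for $x\ne0$ let
$\ep_i(x)$ be the largest $k$ such that $\de_i^kx\ne0$. For homogeneous $x$
with $\ep_i(x)=k$, the Leibniz rule gives
\begin{equation}\label{LEIB}
\de_i^{(2k)}(x^2)\cong(\de_i^{(k)}x)^2,\qquad \ep_i(x^2)=2k.
\end{equation}

Let $A\subset\Q(q)$ be the ring of functions without pole at $q=0$, and let
$L$ be the $A$-span of $\B$. For scalars, $f\equiv g$ means $f-g\in qA$. The
element of $\B$ dual to $c\in\Bs$ is written $G_c$. We recall two facts (the
parameter $v$ of \cite{L1} is our $q^{-1}$).
\begin{itemize}
\item[(a)] The basis $\B$ is stable under $\tau$ and {\em almost orthonormal}:
$(G,G)\equiv1$, and $(G,G')\equiv0$ for $G\ne G'$. A product $x$ of divided
powers of the $e_i$ such that $(x,x)\equiv1$ lies in $\pm\B$
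\cite[14.2.3, 14.4.3]{L1}.
\item[(b)] If $b\in\Bs$ has degree $\beta$, the coordinates of
$q^{(\beta,\beta)/2}b^2$ on $\Bs$ are Laurent polynomials invariant under
$q\mapsto q^{-1}$. (This is the dual form of \cite[1.2.11, 1.4.2]{L1}; see
also \cite{Re}, \cite[\S3]{Ki}.)
\end{itemize}
Inverting the Gram matrix in (a), we see that $\Bs$ is almost orthonormal too,
and that $c\in G_c+qL$ for all $c\in\Bs$. Moreover, if $\de_ix=0$ then
$(e_i^{(k)}x,e_i^{(k)}x)=(e_i^{(k)},e_i^{(k)})(x,x)$, where
$(e_i^{(k)},e_i^{(k)})\equiv 1$. So every product of divided powers of
{\em distinct} generators lies in $\pm\B$.

\subsection{}
Let $V(\la)$ be the irreducible $U_q(\g)$-module with dominant highest weight
$\la$ and highest weight vector $v_\la$. Substituting for the $e_i$ the
Chevalley generators $E_i$, or $F_i$, of $U_q(\g)$ turns $x\in U$ into an
operator $x^+$, or $x^-$, on $V(\la)$. The contravariant form of $V(\la)$ is
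the nondegenerate symmetric form for which distinct weight spaces are
orthogonal and
\[
\langle v_\la,v_\la\rangle=1,\qquad
\langle x^-u,u'\rangle=\langle u,\tau(x)^+u'\rangle .
\]
We recall two more facts.
\begin{itemize}
\item[(c)] The nonzero vectors $G^-v_\la\ (G\in\B)$ are distinct and form a
basis $\B(\la)$ of $V(\la)$. For $\mu\in W\la$ let $v_\mu$ be its unique
element of weight $\mu$. If $k=\mu(h_i)\ge0$, then
$F_i^{(k)}v_\mu=v_{s_i\mu}$ and $E_i^{(k)}v_{s_i\mu}=v_\mu$. If $\mu$ is the
lowest weight, the nonzero vectors $G^+v_\mu$ form the same basis $\B(\la)$
\cite[14.4.11, 28.1, 21.1.2]{L1}.
\item[(d)] The vectors of weight $0$ in $\B(\la)$ are almost orthonormal for
$q^{(\la,\la)/2}\langle\cdot,\cdot\rangle$ \cite[19.3]{L1}. (On the weight
space $\mu$, the form of \cite[19.1.2]{L1} is
$q^{((\la,\la)-(\mu,\mu))/2}\langle\cdot,\cdot\rangle$.)
\end{itemize}

\subsection{}\label{SS23}
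Suppose that $-\la\in W\la$, so that $-\la$ is the lowest weight. Put
$d=(\la,\la)/2$, and define $z\in\Bs$, of degree $2\la$, by
$G_z^-v_\la=v_{-\la}$. By (c) we have $\langle v_{-\la},v_{-\la}\rangle=1$ and
\begin{equation}\label{ZED}
(z,x)=\langle x^-v_\la,v_{-\la}\rangle\qquad(x\in U).
\end{equation}
Thus $(\de_i^kz,x)=\langle x^-v_\la,E_i^kv_{-\la}\rangle$, which shows that
$\ep_i(z)=\la(h_i)$.

\begin{proposition}\label{CRIT}
Let $b\in\Bs$ be of degree $\la$, and assume that
\begin{equation}\label{SD}
G_b^-\,v_\la=\tau(G_b)^+\,v_{-\la}\ne0 .
\end{equation}
Then $(z,q^db^2)\equiv1$. If some $\la(h_i)$ is odd, then $b$ is imaginary.
\end{proposition}

\begin{proof}
Let $u\in\B(\la)$ be the vector (\ref{SD}), and let $L_0$ be the $A$-span of
the vectors of weight $0$ in $\B(\la)$. Since $b\in G_b+qL$ and $\tau(L)=L$,
both $b^-v_\la$ and $\tau(b)^+v_{-\la}$ lie in $u+qL_0$, by (c). Hence, by
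(\ref{ZED}) and (d),
\[
(z,q^db^2)=q^d\langle b^-b^-v_\la,\,v_{-\la}\rangle
=q^d\langle b^-v_\la,\,\tau(b)^+v_{-\la}\rangle
\equiv q^d\langle u,u\rangle\equiv1 .
\]
Suppose that $b$ is real. Then $q^db^2\in\Bs$ by (b), so $q^db^2=z$ because
$\Bs$ is almost orthonormal. By (\ref{LEIB}), all the integers
$\la(h_i)=\ep_i(z)=2\ep_i(b)$ are even.
\end{proof}

\subsection{}\label{SS24}
We now exhibit solutions of (\ref{SD}). The simple roots are numbered as in
\cite{Le}. In type $D_4$ the branching node is $3$. The other diagrams are
numbered along the line, with $\al_1$ the only short simple root in types
$G_2$, $B_3$ and the only long one in type $C_3$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l|l|c}
\mbox{type}&J&\la&\theta=X\cdot Y\cdot X&d\\ \hline
G_2&\{1\}&2\al_1+\al_2&e_1\cdot e_2\cdot e_1&1\\
B_3&\{2\}&2\al_1+2\al_2+\al_3&e_2\cdot e_1^{(2)}e_3\cdot e_2&2\\
C_3&\{2\}&\al_1+2\al_2+\al_3&e_2\cdot e_1e_3\cdot e_2&1\\
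D_4&\{3\}&\al_1+\al_2+2\al_3+\al_4&e_3\cdot e_1e_2e_4\cdot e_3&1\\
A_5&\{2,4\}&\al_1+2\al_2+2\al_3+2\al_4+\al_5&
 e_2e_4\cdot e_1e_3^{(2)}e_5\cdot e_2e_4&2
\end{array}
\]
In each row, neither $J$ nor $I\setminus J$ contains two adjacent nodes.
Writing $\gamma=\sum_{i\in J}\al_i$, one reads off from the Cartan matrix that
\begin{equation}\label{LAM}
\la=2\gamma+\sum_{k\notin J}n_k\al_k=\sum_{i\in J}\varpi_i,
\qquad X=\prod_{i\in J}e_i,\qquad Y=\prod_{k\notin J}e_k^{(n_k)}.
\end{equation}
Nothing else about the table is needed in this section. The factors of $X$
commute, and so do those of $Y$; hence $\tau(\theta)=\theta$.

\begin{lemma}\label{THETA}
We have $\theta\in\pm\B$, $\ -\la\in W\la$, and
$\theta^-v_\la=\theta^+v_{-\la}\ne0$.
\end{lemma}

\begin{proof}
Let $i\in J$. Acting on $\theta$, the operator $\de_i$ removes either the left
$e_i$, with coefficient $1$, or the right $e_i$, with coefficient
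$q^{-(\al_i,\la-\al_i)}=q^{d_i}$. So, with $X_K=\prod_{i\in K}e_i$,
\[
(\theta,\theta)=\sum_{K\subseteq J}q^{\sum_{i\in K}d_i}\,
(YX,\;X_KYX_{J\setminus K}).
\]
All monomials on the right are in $\pm\B$ by \ref{SS21}. Only $K=\emptyset$
contributes at $q=0$, so $(\theta,\theta)\equiv1$ and $\theta\in\pm\B$.

Put $s=\prod_{i\in J}s_i$ and $s'=\prod_{k\notin J}s_k$. For $k\notin J$,
(\ref{LAM}) gives $\gamma(h_k)=-n_k$, that is, $(\la-\gamma)(h_k)=n_k$.
Therefore
\[
s\la=\la-\gamma,\qquad s'(\la-\gamma)=\gamma,\qquad s\gamma=-\gamma .
\]
It follows that $\pm\gamma$ and $-\la$ belong to $W\la$, and by (c)
\[
(YX)^-v_\la=v_\gamma,\qquad (YX)^+v_{-\la}=v_{-\gamma},\qquad
v_{-\gamma}=\Big(\prod_{i\in J}F_i^{(2)}\Big)v_\gamma .
\]
For each of the commuting copies of $U_q(\mathfrak{sl}_2)$ indexed by $J$, the
extremal vector $v_\gamma$ is a highest weight vector of weight $2$, so that
$E_iF_i^{(2)}v_\gamma=F_iv_\gamma$. Hence
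$X^+v_{-\gamma}=X^-v_\gamma\ne0$, which is the last assertion.
\end{proof}

\subsection{}\label{SS25}
{\it Proof of Theorem~\ref{MAIN}}\,(i). For the five types of the table, let
$b\in\Bs$ be the vector with $G_b=\pm\theta$. It satisfies (\ref{SD}) by
Lemma~\ref{THETA}, and $\la(h_i)=1$ for $i\in J$. By Proposition~\ref{CRIT},
$b$ is imaginary.

Every Dynkin diagram in the theorem contains one of these five. The subalgebra
attached to a subdiagram is the sum of the homogeneous components of $U$
supported on it, and it inherits the scalar product and the bases $\B$, $\Bs$.
So (i) holds in general, and (ii) is reduced to the same five types. \qed

\begin{remark}\label{R1}
In the language of \cite{KO}, condition (\ref{SD}) says that the twist
automorphism maps $b$ to $z^{-1}b$, up to a power of $q$. The last assertion of
Proposition~\ref{CRIT} is therefore a case of the criterion of Lee and Park
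\cite{LP}, here with a direct proof.
\end{remark}

\begin{remark}
R\"ohrich \cite[\S4]{Ro} has shown that the elements of $\B$ dual to Leclerc's
five vectors are the monomials $\theta$. Thus our vectors $b$ are exactly those
of \cite{Le}. None of our proofs depends on this identification.
\end{remark}

\section{Squares of the imaginary vectors}\label{S3}

\subsection{}
By the {\em terms} of $x\in U$ we mean the vectors of $\Bs$ which occur in its
expansion. Put $\ep(x)=\sum_i\ep_i(x)\varpi_i$ and $\ep^*(x)=\ep(\tau x)$, and
write $\mu\le\mu'$ when $\mu'-\mu$ is dominant. To get the exact formula we use
three further standard properties.
\begin{itemize}
\item[(e)] The operator $\de_i^{(k)}$ maps $\{c\in\Bs\mid\ep_i(c)=k\}$
bijectively onto $\{c\in\Bs\mid\ep_i(c)=0\}$ \cite[\S5]{K2},
\cite[14.3.2]{L1}.
\item[(f)] For $c\in\Bs$ and $\mu$ dominant, $G_c^-v_\mu\ne0$ in $V(\mu)$ if
and only if $\ep^*(c)\le\mu$ \cite[14.4.11]{L1}.
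\item[(g)] For $c\in\Bs$, the coefficient of $c^{[2]}$ in $c^2$ is a power of
$q$ \cite{Re}, \cite[\S4]{Ki}. Also $\ep(c^{[2]})=2\ep(c)$, since $\ep_i$ is
a coordinate of the label for a suitable PBW basis, and the changes of labels
are piecewise linear and homogeneous \cite{BZ2}.
\end{itemize}
By (e), $\ep_i(x)$ is the maximum of $\ep_i$ on the terms of $x$. With
(\ref{LEIB}) this gives, for homogeneous $x$,
\begin{equation}\label{BOUND}
\ep(c)\le2\ep(x),\qquad\ep^*(c)\le2\ep^*(x)\qquad
\mbox{for every term $c$ of $x^2$.}
\end{equation}
Note also that $\ep^*(\de_ix)\le\ep^*(x)$ if $\de_ix\neq0$. Indeed
$\tau\de_j\tau$ is adjoint to right multiplication by $e_j$, so it commutes
with $\de_i$.

\begin{lemma}\label{EXT}
Let $\mu$ be dominant and $\mu-\nu\in W\mu$. There is exactly one $c\in\Bs$ of
degree $\nu$ with $\ep^*(c)\le\mu$, and $c^2$ has a single term. The same holds
with $\ep$ in place of $\ep^*$.
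\end{lemma}

\begin{proof}
The first claim follows from (c) and (f), because extremal weight spaces have
dimension one. The second follows from (\ref{BOUND}) and the first claim for
$2\mu$ and $2\nu$. To exchange $\ep^*$ and $\ep$, apply $\tau$.
\end{proof}

\subsection{}
We return to the vector $b$ of \ref{SS25}. Since $\theta^-v_\la\ne0$, we have
$\ep^*(b)\le\la$ by (f). Moreover $\tau(b)=b$, and $\de_ib\ne0$ for $i\in J$
because $\theta\in e_iU$. Hence $\ep(b)=\ep^*(b)=\la$.

\begin{lemma}\label{ONE}
For $i\in J$, the square of $p=\de_ib$ has a single term.
\end{lemma}

\begin{proof}
We have $p\in\Bs$ by (e), and $\ep^*(p)\le\la$. If $J=\{i\}$, then
$\la-|p|=\gamma\in W\la$ and Lemma~\ref{EXT} applies.

There remains type $A_5$, where by symmetry we may take $i=2$. For $j=1,3$ the
Serre relations give $e_2e_j^{(2)}\in e_jU$, and $b$ is orthogonal to $e_jU$;
so $\de_j^2p=0$. Put
\[
y=\de_3\de_1p,\qquad m=e_4e_3e_5e_4e_2 .
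\]
From $e_3e_4e_3=e_4e_3^{(2)}+e_3^{(2)}e_4$ we get
$e_2e_1e_3m\in\theta+e_2e_3^{(2)}U$, whence $(y,m)=(b,\theta)\ne0$. In
particular $\ep_1(p)=\ep_3(\de_1p)=1$, so that (e) and (\ref{LEIB}) give
\[
y\in\Bs,\qquad \de_3^{(2)}\de_1^{(2)}(p^2)\cong y^2 .
\]
Next,
$(m,m)=(e_3e_5e_4e_2,\ e_3e_5e_4e_2+e_4e_3e_5e_2)\equiv1$, the two summands
being linearly independent elements of $\pm\B$. Thus $m\in\pm\B$, and
$G_y=\pm m$. In $V(\varpi_4)$, the vector
$\tau(m)^-v_{\varpi_4}=F_2F_4F_5F_3F_4v_{\varpi_4}$ is nonzero and extremal, by
(c). So $\ep(y)\le\varpi_4$ by (f), and $y^2$ has a single term by
Lemma~\ref{EXT}.

It is now enough to check that $\de_3^{(2)}\de_1^{(2)}$ maps the terms of $p^2$
injectively into $\Bs$. Let $c$ be such a term. By (\ref{BOUND}) and (f), we
have $\ep_1(c),\ep_3(c)\le2$, and $G_c^-v_{2\la}$ is an element of $\B(2\la)$
of weight $2\al_2$. This weight takes the value $-2$ on $h_1$ and $h_3$, so
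$G_c^-v_{2\la}=(e_1^2e_3^2x)^-v_{2\la}$ for some $x\in U$. Comparing
coordinates on $\B(2\la)$ gives $(c,e_1^2e_3^2x)=1$. Hence
$\ep_1(c)=\ep_3(\de_1^{(2)}c)=2$, and we conclude by applying (e) twice.
\end{proof}

\subsection{}
{\it Proof of Theorem~\ref{MAIN}}\,(ii). Let $z$ be as in \ref{SS23}. By (g),
$b^{[2]}$ is a term of $b^2$ with $\ep(b^{[2]})=2\la$, whereas $\ep(z)=\la$.
So $b^{[2]}\ne z$.

Let $c\ne z$ be a term of $b^2$. We have $\ep(c)\le2\la$ by (\ref{BOUND}). By
Lemma~\ref{EXT}, $z$ is the only vector of $\Bs$ of degree $2\la$ with
$\ep\le\la$. Hence $\ep_i(c)=2$ for some $i\in J$. By (e) and (\ref{LEIB}),
the terms of $b^2$ with $\ep_i=2$ are in bijection with the terms of
$(\de_ib)^2$. There is only one by Lemma~\ref{ONE}, so $c=b^{[2]}$.

In view of (b) and (g), this shows that
\[
q^db^2=b^{[2]}+f\,z
\]
for a Laurent polynomial $f$ with $f(q)=f(q^{-1})$. Take the scalar product
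with $z$. Proposition~\ref{CRIT} and the almost orthonormality of $\Bs$ give
$f\equiv1$, and therefore $f=1$. \qed

\section{Consequences for affine Hecke algebras and quantum affine
algebras}\label{S4}

The passage to representations follows \cite{Le}, and uses two known
correspondences.

\subsection{}
Fix $\zeta\in\C^*$, not a root of unity, and put $t=\zeta^2$. Let $H_m(t)$
denote the affine Hecke algebra of $GL_m$. Consider, for all $m$, the
finite-dimensional $H_m(t)$-modules on which the commuting Bernstein generators
have eigenvalues in $\{t,\ldots,t^5\}$. The simple ones are labelled by the
multisegments supported in $\{1,\ldots,5\}$. The dual form of Ariki's theorem
\cite{A,LNT} identifies the Grothendieck ring of these modules, for the
induction product $\odot$, with the specialization at $q=1$ of the
$\Z[q,q^{-1}]$-span of $\Bs$ in type $A_5$. The simple $H_m(t)$-modules
correspond to the vectors of $\Bs$ whose degree has height $m$.

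Let $M$, $M'$, $M''$ be the simple modules attached to $b$, $z$, $b^{[2]}$.
Here $\la$ has height $8$, and Theorem~\ref{MAIN}\,(ii) becomes
\begin{equation}\label{HECKE}
[M\odot M]=[M']+[M''].
\end{equation}

\subsection{}
The Schur--Weyl functors $\mathcal F$, from finite-dimensional $H_m(t)$-modules
to finite-dimensional $U_\zeta(\slchap_N)$-modules, are exact and turn $\odot$
into $\otimes$ \cite{CP}. A simple module all of whose segments have length at
most $N$ is sent to a nonzero simple module (see \cite{CP} for $m<N$, and
\cite[Ch.~4]{DDF} in general). For $N\ge5$ this applies to $M$, $M'$ and $M''$.
Taking $V=\mathcal F(M)$ and using (\ref{HECKE}), we obtain the following.

\begin{corollary}
The algebra $H_8(t)$ has a simple module $M$ such that $M\odot M$ has length
two. For every $N\ge5$, the algebra $U_\zeta(\slchap_N)$ has a
finite-dimensional simple module $V$ such that $V\otimes V$ has length two.
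\end{corollary}

\end{document}
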